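# Long-range order in the anisotropic Heisenberg model with truncated dipolar interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar phase of the two-dimensional anisotropic Heisenberg model with dipolar interactions (AHd) cut off at a radius $R$. Monte Carlo studies have assigned this phase to the Berezinskii–Kosterlitz–Thouless class and have attributed true order to the untruncated interaction. We prove that the truncated model is itself ferromagnetic at low temperature. This holds for every finite $R$ and throughout the region where the planar state is stable against spin waves, apart from at most a discrete set of couplings. The stability condition is sharp for saturation of the magnetization, and it fails once $R$ exceeds a threshold that behaves as $8J/(\pi D)$ at weak dipolar coupling. The anisotropy of the dipolar interaction is thus enough to produce an order–disorder transition. The proof uses neither reflection positivity nor a cluster expansion.

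## I. Introduction

The order of a thin magnetic film can depend on interactions much weaker than exchange. If the couplings are short ranged and invariant under rotations of the spins in the plane, the Mermin–Wagner theorem [1] forbids a planar magnetization. One then expects the power-law phase of Berezinskii, Kosterlitz and Thouless (BKT) [2]. For the easy-plane Heisenberg model this phase was recently established at arbitrary anisotropy by Garban and de Montgolfier [3].

The dipolar interaction violates both hypotheses, since it is long ranged and it ties the spins to directions in the lattice. The two effects can be separated by a cut-off $1\le R<\infty$:

$$
H=-J\sum_{\langle x,y\rangle}S_x\cdot S_y-A\sum_x(S_x^z)^2+D\!\!\sum_{\substack{\{x,y\}\\0<|r|\le R}}\!\left[\frac{S_x\cdot S_y}{|r|^3}-\frac{3(S_x\cdot r)(S_y\cdot r)}{|r|^5}\right].\tag{1}
$$

Here $S_x$ is a unit vector in $\mathbb R^3$, $x\in\mathbb Z^2$, $r=x-y$, and $J,D>0$. Each pair is counted once.

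Maleev [4] and Maier and Schwabl [5] predicted planar order without a cut-off. Rapini, Dias and Costa [6] simulated the model with $R=5$ and reported a BKT transition. Mól and Costa [7] used the Ewald summation at $A=J$, $D=0.3J$ and found an order–disorder transition. They ascribed the disagreement with Ref. [6] to the cut-off. Like Fernández and Alonso [8], they also suggested that the anisotropy of the interaction may matter more than its range.

The mechanism behind this suggestion is order by disorder [9]. All uniform planar states have the same energy, but their spin waves have different entropies. Dantziger et al. [10] computed the resulting anisotropy of a monolayer in mean-field and random-phase approximations. Politi, Pini and Stamps [11] showed that a cut-off can destabilize the ferromagnet of pure dipoles on the triangular lattice. The rigorous results on lattice dipoles [12] and on thermal order by disorder [13] rely on reflection positivity. That tool is not available for Eq. (1) at general $R$, because exchange and dipolar couplings require different reflections of the spins.

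In this work we prove that the truncated model has planar long-range order, and we locate the cut-off at which the planar state becomes unstable. This establishes the suggestion of Refs. [7,8] and rules out the low-temperature BKT phase used to explain Ref. [6]. We do not compute critical exponents or treat $R=\infty$.

The spin-wave estimate below is modeled on Ref. [13], the coarse graining on Ref. [14], and the contours on Pirogov–Sinai theory [15]. The usual cluster expansion is replaced by a minimal-counterexample argument, which combines Shearer's entropy inequality with Matheron's "dead leaves" tiling [16].

## II. Analytical details

### A. Spin waves

Primed sums run over $r\in\mathbb Z^2$ with $0<|r|\le R$, and $\phi$ is the polar angle of $r$. We write $u_\theta=(\cos\theta,\sin\theta)$, $\varepsilon_i=2-2\cos q_i$, $\varepsilon=\varepsilon_1+\varepsilon_2$, and

$$
\Pi(r)=\frac{\mathbb 1-3u_\phi u_\phi^{T}}{|r|^3},\qquad \sigma_k={\sum}'|r|^{-k},\qquad \tilde\sigma_k={\sum}'|r|^{-k}\cos4\phi,
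$$

$$
G(q)={\sum}'\Pi(r)(1-\cos q\cdot r),\qquad G_z(q)={\sum}'|r|^{-3}(1-\cos q\cdot r).
$$

Since $|S_x|=1$, up to a constant $2H$ is the quadratic form whose planar and vertical Fourier symbols are

$$
M(q)=J\varepsilon\,\mathbb 1-DG(q),\qquad M_z(q)=J\varepsilon-DG_z(q)+\tfrac32D\sigma_3-2A .
$$

With this constant, uniform planar states have zero energy. Define

$$
g_\theta(q)=\frac{u_\theta\cdot G(q)u_\theta}{\varepsilon(q)},\qquad \kappa_R=\sup_{\theta,\;q\ne0}g_\theta(q).
$$

We call the planar state *stable* if

$$
D\kappa_R<J\quad\text{and}\quad M_z(q)>0\ \text{ for all }q.\tag{2}
$$

Up to a constant, the spin-wave free energy of the direction $u_\theta$, in units of the temperature $T=1/\beta$, is then

$$
F(\theta)=\frac12\int\frac{d^2q}{(2\pi)^2}\,\ln\!\Big[1-\frac DJ\,g_{\theta+\pi/2}(q)\Big].\tag{3}
$$

In the rest of this section we assume that (2) holds and that $F$ is not constant. Since $F$ is analytic, the set $\mathcal M$ of minimizing directions is finite. The symbols $c,C$ denote positive constants independent of $\beta$ and of the parameter $N$ introduced below. The notation $o(\cdot)$ refers to $\beta\to\infty$ at fixed $N$.

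### B. Local energies

For a set of sites $Q$, let $E_Q$ be the sum of $|S_x-S_y|^2$ over its nearest-neighbor bonds plus $\sum_{x\in Q}(S_x^z)^2$.

**Lemma 1.** *For some $r_0$ we can write $H=\sum_Qh_Q$, where $Q$ runs over all $r_0\times r_0$ squares, called cells. The $h_Q$ are translates of one quadratic form, which does not mix planar and vertical components, and $cE_Q\le h_Q\le CE_Q$.*

*Proof.* Put $d_i=e^{iq_i}-1$ and $a_{i\alpha}=d_iv_\alpha$ for $v\in\mathbb C^2$. Telescoping $e^{iq\cdot r}-1$ along a lattice path gives $v^*Mv=a^*\mathcal N(q)a$, where $\mathcal N$ is a Hermitian trigonometric polynomial with real coefficients. By (2), $\mathcal N(0)$ is positive on the nonzero real matrices $a$ with $\det a=0$.

Finsler's lemma [17] states that a real quadratic form that is positive on the nonzero zeros of a second form becomes positive definite after adding a multiple of the second. The form $\mathrm{Re}(\bar a_{11}a_{22}-e^{i(q_2-q_1)}\bar a_{21}a_{12})$ vanishes for $a=d\otimes v$, and equals $\det a$ for $q=0$ and real $a$. Adding a multiple of it makes $\mathcal N$ positive definite near $q=0$.

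Next add a large multiple of $\sum_\alpha|d_2a_{1\alpha}-d_1a_{2\alpha}|^2$. For $q\neq0$ this vanishes exactly on the matrices $d\otimes v$, where $\mathcal N$ is positive by (2). By compactness, $\mathcal N$ is now positive definite for all $q$.

Thus $H$ is a finite-range form in the planar gradients and in $S^z$, with a strictly positive symbol. Divide its kernel by the Fejér weight $(1-|r_1|/m)(1-|r_2|/m)$, as in Ref. [18]. For large $m$ the symbol remains strictly positive. The restrictions of the new form to all $m\times m$ squares are positive and add up to $m^2H$. Setting aside a small multiple of the sum of all gradient and $(S^z)^2$ terms beforehand, and sharing it among the cells, gives the lower bound for the whole cell. ∎

For $e\in\mathcal M$ we have $h_Q\le C_0\sum_{x\in Q}|S_x-e|^2$. For a finite set $U$ define

$$
H_U=\sum_{Q\subset U}h_Q,\qquad H_U^e=H_U+C_0\sum_{Q\not\subset U}\ \sum_{x\in Q\cap U}|S_x-e|^2 .
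$$

Let $Z(U)$ and $Z^e(U)$ be the corresponding partition functions, with single-spin measure $d\lambda=\beta e^{-p}\,dS$. For disjoint sets, a cell-by-cell comparison gives

$$
Z^e(U)Z^e(U')\le Z^e(U\cup U')\le Z(U\cup U')\le Z(U)Z(U').\tag{4}
$$

We choose $p$ so that $|\Lambda|^{-1}\ln Z(\Lambda)\to0$ for large squares $\Lambda$. By (4), every square then satisfies $Z^e(\Lambda)\le1\le Z(\Lambda)$.

### C. Small squares

Fix a continuous function $\psi$ from the sphere to $[0,1]$ that vanishes exactly on $\mathcal M$ and satisfies $\psi(u_\theta)\le F(\theta)-\min F$. Tile the lattice by squares $b$ of side $\ell=\lfloor\beta^{1/10}\rfloor$, and set

$$
X_b=\tfrac12(\beta H_b-C_1\ell^2)_++\sum_{x\in b}\psi(S_x).
$$

**Lemma 2.** *If $C_1$ is large enough, then $p$ is bounded as $\beta\to\infty$, and*

$$
\ln Z^e(b)\ge-o(\ell^2)\quad(e\in\mathcal M),\qquad \ln\int e^{-\beta H_b+X_b}\,d\lambda\le o(\ell^2).
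$$

*Proof.* We first compute with the measure $\beta\,dS$. Integration along a spanning tree gives $\int e^{-\beta H_b/2}\le\beta e^{C\ell^2}$. The region $\beta H_b>C_1\ell^2$ therefore contributes at most $\beta e^{(C+1-C_1/2)\ell^2}$ to the second integral, which is negligible for large $C_1$.

In the remaining region, let $\theta$ be the azimuth of a corner spin. Describe $S_x$ by its azimuth $\theta+v_x$ and its height $z_x$, so that $dS=dv\,dz$. Then $|v_x|,|z_x|\le C(\ell^3/\beta)^{1/2}$. Replacing $\beta H_b$ by its quadratic part in $(v,z)$ costs $O(\ell^{13/2}\beta^{-1/2})=o(\ell^2)$. Moreover, $X_b\le\ell^2[F(\theta)-\min F+o(1)]$.

The quadratic part differs from the periodic form with symbols $u_{\theta+\pi/2}\cdot Mu_{\theta+\pi/2}$ and $M_z$ by a matrix of rank $O(\ell)$. Apart from the periodic zero mode, the eigenvalues of both forms lie in $[c\ell^{-3},C]$. By interlacing, their log-determinants agree up to $O(\ell\ln\ell)$, and the periodic one is a Riemann sum. The Gaussian integral is thus

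$$
\exp\{-\ell^2[F(\theta)+f_0+o(1)]\},
$$

uniformly in $\theta$, with a constant $f_0$. Integrating over $\theta$ bounds the second integral by $\exp\{-\ell^2[\min F+f_0-o(1)]\}$.

For $Z^e(b)$, expand about $e$ and restrict to $|v_x|,|z_x|\le\ell/\sqrt\beta$. The Gaussian variances are at most $C\ell/\beta$, so this restriction has probability tending to one. The same computation gives the lower bound $\exp\{-\ell^2[\min F+f_0+o(1)]\}$.

Since $Z^e(b)\le1\le Z(b)$ after normalization, $p=-\min F-f_0+o(1)$. Both claims follow. ∎

A single site has $Z\le C\beta$ and $Z^e\ge c$. If $P$ bonds leave a finite set $U$, at most $\ell^2P$ of its sites lie in squares $b\not\subset U$. Hence (4) and Lemma 2 give

$$
\ln Z(U)\le\ln Z^e(U)+o(1)\,|U|+o(\sqrt\beta)\,P.\tag{5}
$$

### D. Blocks

Distances on the sphere are geodesic. Fix $\eta>0$ such that the points of $\mathcal M$ are more than $6\eta$ apart, and fix $0<\alpha\le1/(200r_0)$. Group the squares $b$ into *blocks* of side $L$, the multiple of $\ell$ nearest to $N\sqrt\beta$.

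From now on $U,V,W$ are finite sets of blocks, $|V|$ counts blocks, and $|\partial V|$ counts block sides on the boundary. Blocks are *adjacent* if they share a side, and they *touch* if they share at least a corner.

A block $B$ is *good with label* $e\in\mathcal M$ if:

1. all but $\alpha L$ of its rows, and all but $\alpha L$ of its columns, have every spin within $2\eta$ of $e$;
2. $\beta E_B\le C_2L^2$;
3. $\sum_{x\in B}\psi(S_x)\le L^2/N$.

The link between two adjacent blocks is *bad* if $\beta\sum|S_x-S_y|^2>L^2$, summed over the bonds joining them. A block is *correct in $V$* if it is good and has no bad link inside $V$. Adjacent correct blocks have the same label, since otherwise the link sum is at least $c\beta L>L^2$.

Let $Z^{\rm bad}(U)$ be $Z(U)$ restricted to configurations in which no block is correct in $U$.

**Lemma 3.** *There are $C_2$ and $t>0$, independent of $N\ge1$, such that for large $\beta$*

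$$
Z^{\rm bad}(U)\le e^{-\tau|U|},\qquad \tau=\frac{tL^2}{2N}.
$$

*Proof.* By Lemma 1, $H_U\ge\sum_bH_b+c\sum|S_x-S_y|^2$, where the last sum is over bonds joining different squares $b$. Let $X_B$ be $\sum_{b\subset B}X_b$ plus $\beta$ times the part of this last term that lies inside $B$. Let $Y$ be $\beta$ times the part belonging to a link. By Lemma 2,

$$
\int e^{-\beta H_U+\sum X_B+\sum Y}\,d\lambda\le e^{o(L^2)|U|}.
$$

A bad link has $Y\ge cL^2$. It therefore suffices to show that, for small $t$, the inequality $X_B\le tL^2/N$ makes $B$ good. Conditions 2 and 3 follow directly from the definition of $X_B$.

For condition 1, call a bond *active* unless both its spins are within $\eta$ of the same point of $\mathcal M$. We bound $\sum_{\rm active}|S_x-S_y|$ in the manner of Modica and Mortola [19].

- On the at most $2L^2/\ell$ bonds between squares, use $|S_x-S_y|\le\sqrt\beta\,|S_x-S_y|^2+1/\sqrt\beta$.
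- Inside a square the sum is at most $C\ell\sqrt{H_b}$. If $\beta H_b>2C_1\ell^2$, then $X_b\ge\beta H_b/4$, so the sum is at most $CX_b/\sqrt\beta$.
- If $\beta H_b\le2C_1\ell^2$, the spins of $b$ differ by $o(1)$. An active bond then forces $X_b\ge c\ell^2$, and the same bound holds.

The total is at most $CX_B/\sqrt\beta+o(L)\le CtL$.

A row or column with one spin within $\eta$ of some $e$, and another farther than $2\eta$ from $e$, contributes at least $\eta/2$ to this total. A line with no spin within $\eta$ of $\mathcal M$ contributes at least $cL$ to $X_B$. There are thus at most $CtL$ lines of these two kinds. Each remaining line stays within $2\eta$ of one point of $\mathcal M$. Because rows cross columns, this point is the same for all of them. ∎

### E. Changing the boundary condition

Let $n_W^e$ count the blocks of $W$ that touch its complement and are not correct in $W$ with label $e$.

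**Lemma 4.** *If $N$ is large enough, then for large $\beta$ and every $W$,*

$$
\int\exp\!\Big(-\beta H_W-\frac{\tau}{100}|\partial W|-\beta^3n_W^e\Big)\,d\lambda\le Z^e(W).
$$

*Proof.* By condition 3, the mean of $\mathrm{dist}(S_x,\mathcal M)^2$ over a good block is at most some $\delta_N>0$, with $\delta_N\to0$ as $N\to\infty$. Put $w=\lceil\sqrt{\beta\delta_N}\,\rceil$.

*A contraction.* Let $\vartheta$ be the polar angle measured from $e$. For $0<s\le1$, let $\Phi_s$ keep the azimuth about $e$ and send $\vartheta$ to $\vartheta-(1-s)k(\vartheta)$. Here $k=\vartheta$ on $[0,2\eta]$, $k=2(3\eta-\vartheta)$ on $[2\eta,3\eta]$, and $k=0$ beyond.

The map $\Phi_s$ is a 3-Lipschitz bijection of the sphere with Jacobian at least $s^2$, and $\Phi_1$ is the identity. It does not increase $|S^z|$, and $|\partial_s\Phi_s(S)|\le\mathrm{dist}(S,\mathcal M)$.

*Frames.* There are at most $|\partial W|$ block corners $v$ on the boundary of $W$. Let $d_v$ be the sup-norm distance from $v$, and choose integers $\rho_v\in[0.6L,0.7L]$. Define

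$$
W'=\{x\in W: d_v(x)>\rho_v\text{ for all }v\},\qquad \mathcal R_v(j)=\{x\in W:\rho_v<d_v(x)\le\rho_v+j\}.
$$

The removed squares cover the boundary of $W$ with a margin of $0.1L$. Hence every site penalized in $H^e_{W'}$ lies in some $\mathcal R_v(r_0)$. For $x\in W'$ put $S'_x=\Phi_{s(x)}(S_x)$, where

$$
s(x)=\max\Big\{\beta^{-1/2},\ \min\Big[1,\ \min_v\frac{d_v(x)-\rho_v-r_0}{w}\Big]\Big\}.
$$

The function $s$ is $1/w$-Lipschitz and equals $\beta^{-1/2}$ on the penalized sites. By Lemma 1, $\beta H^e_{W'}(S')\le\beta H_{W'}(S)+\sum_vy_v$, with

$$
y_v=C\beta\!\!\sum_{Q\subset\mathcal R_v(w+2r_0)}\!\!\Big[E_Q+\frac1{w^2}\sum_{x\in Q}\mathrm{dist}(S_x,\mathcal M)^2\Big]+CL+C\beta m_v .
$$

Here $m_v$ counts the spins of $\mathcal R_v(r_0)$ farther than $2\eta$ from $e$.

*Choice of radii.* Suppose all blocks of $W$ at $v$ are correct with label $e$. By condition 1, at most $8\alpha r_0L\le0.04L$ radii have $m_v>0$. Average over the others, using conditions 2 and 3 and the bound on links. This yields a radius with

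$$
y_v\le CL(w+\beta\delta_N/w)\le C\sqrt{\delta_N}\,L^2/N .
$$

At any other corner, every radius gives $y_v\le C\beta L^2\le\beta^3/4$. These corners contribute at most $\beta^3n_W^e$ in total.

*Integration.* Split the integral according to the radii chosen, which costs a factor of at most $L^{|\partial W|}$. Use $H_W\ge H_{W'}+H_{W\setminus W'}$ and change variables from $S$ to $S'$ on $W'$. The Jacobian costs

$$
2\sum_x\ln[1/s(x)]\le CL(w+\ln\beta)|\partial W| .
$$

We are left with $Z^e(W')Z(W\setminus W')$. By (5) and (4), this is at most $e^{o(L^2)|\partial W|}Z^e(W)$.

Apart from $\beta^3n_W^e$, the total loss per boundary side is $(C\sqrt{\delta_N}+o(1))L^2/N$. For large $N$ this is below $\tau/100$. ∎

We fix such an $N$. Then $\tau$ grows in proportion to $\beta$.

## III. Results

### A. Long-range order

**Theorem 1.** *Let $1\le R<\infty$.*

*(a) Suppose that (2) holds and $F$ is not constant. For every $\delta>0$ there is $T_0>0$ such that, for $T<T_0$, every ergodic translation-invariant Gibbs state satisfies*

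$$
\langle|S_0-e|^2\rangle\le\delta\quad\text{for some }e\in\mathcal M .
$$

*Consequently, every translation-invariant Gibbs state satisfies $\langle S_x\cdot S_y\rangle\ge1-2\delta$ for all $x,y$.*

*(b) Suppose that $D\kappa_R>J$, or that $M_z(q)<0$ for some $q$. Then no uniform planar state is a ground state, and the planar magnetization of translation-invariant Gibbs states stays bounded away from one as $T\to0$.*

Part (a) includes the thermodynamic limits of periodic boxes. By the square symmetry it gives at least four magnetized phases. At high temperature the Gibbs state is unique and its correlations decay exponentially, by Dobrushin's theorem [20]. The model therefore has an order–disorder transition.

The key step is a bound with no error proportional to the volume.

**Proposition.** *Under the hypotheses of (a), for large $\beta$ and every $V$,*

$$
\ln Z(V)\le(\tau/10+1)\,|\partial V| .\tag{6}
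$$

*Proof.* A *cluster* is a maximal set of incorrect blocks connected by touching. Its *hull* is obtained by filling the finite adjacency components of its complement. A cluster is *floating* if its hull, and all blocks touching the hull, belong to $V$. It is *external* if it lies in no other hull.

The blocks that touch a hull from outside form a set connected by adjacency [21]. For a floating cluster they are all correct, so a path can be diverted around each external hull. Hence, if $V$ is connected by adjacency and all its clusters float, the blocks outside the hulls share one label.

Let $Z^\circ(V)$ be $Z(V)$ restricted to configurations in which all clusters float. We claim that

$$
Z^\circ(V)\le e^{\tau|\partial V|/10}.\tag{7}
$$

Suppose not, and let $V$ be a counterexample with the fewest blocks. It is connected, because $Z^\circ$ is submultiplicative over components.

*Step 1: clusters are rare in $V$.* Removing an external cluster $\gamma$ leaves the other clusters floating and adds at most $4|\gamma|$ boundary sides. By Lemma 3 and minimality, the probability of $\gamma$ in the ensemble $Z^\circ(V)$ is at most

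$$
\frac{Z^{\rm bad}(\gamma)\,Z^\circ(V\setminus\gamma)}{Z^\circ(V)}\le e^{-0.6\tau|\gamma|}.
$$

At most $C^k$ clusters of size $k$ have a given block in their hull. Condition on the most probable outer label $e$, and call the resulting measure $\nu$. Under $\nu$, each block is correct with label $e$ except with probability at most $e^{-\tau/2}$.

Let $\mathcal S$ denote entropy with respect to $\lambda$. Then

$$
\ln Z^\circ(V)\le\ln|\mathcal M|+\mathcal S(\nu)-\beta\nu(H_V).\tag{8}
$$

*Step 2: a random tiling by pieces of $V$.* Give each translate $V+a$ on the block lattice an independent uniform mark. Assign every block to the translate containing it that has the smallest mark. Let $W_a$ be the set assigned to $V+a$, and put $W=W_0\subset V$. Expectation over the marks is denoted by $\mathbb E$.

Each block of $V$ belongs to $W$ with probability $1/|V|$. For adjacent $B,B'\in V$, at most $|V|+|\partial V|$ translates contain one of them. The probability that $B\in W$ and $B'\notin W$ is therefore at most $|\partial V|/|V|^2$. It follows that

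$$
\mathbb E|\partial W|\le5|\partial V|/|V| .
$$

The sets $W_a$ are disjoint, and they have the same law up to translation. For $a$ in a large square $\Lambda$, their union differs from $\Lambda$ only in a layer of bounded width. By (4), $\sum_{a\in\Lambda}\ln Z^e(W_a)\le o(|\Lambda|)$ as $\Lambda$ grows. Thus

$$
\mathbb E\ln Z^e(W)\le0 .
$$

*Step 3: comparison.* Let $\nu_W$ be the marginal of $\nu$ on $W$. Order the blocks and apply the chain rule for entropy. Since conditioning reduces entropy,

$$
\mathcal S(\nu_W)\ge\sum_{B\in W}\mathcal S(B\mid\text{earlier blocks of }V).
$$

Hence $\mathbb E\,\mathcal S(\nu_W)\ge\mathcal S(\nu)/|V|$. Since $h_Q\ge0$, we also have $\mathbb E\,\nu(H_W)\le\nu(H_V)/|V|$.

The Gibbs variational inequality and Lemma 4 give

$$
\mathcal S(\nu_W)-\beta\nu(H_W)\le\ln Z^e(W)+\frac{\tau}{100}|\partial W|+\beta^3\nu(n_W^e).
$$

A block of $W$ that is correct in $V$ is correct in $W$, so Step 1 gives $\nu(n_W^e)\le3|\partial W|e^{-\tau/2}$. Take expectations, multiply by $|V|$, and use (8):

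$$
\ln Z^\circ(V)\le\ln|\mathcal M|+5(\tau/100+1)|\partial V|\le\tau|\partial V|/10 .
$$

This contradiction proves (7).

Finally, in an arbitrary configuration let $\Gamma$ be the union of the clusters that do not float. The others still float in $V\setminus\Gamma$. Each cluster $\gamma\subset\Gamma$ lies within distance $C|\gamma|$ of $\partial V$. Therefore

$$
Z(V)\le\sum_\Gamma e^{-\tau|\Gamma|}Z^\circ(V\setminus\Gamma)\le e^{\tau|\partial V|/10}\exp\Big(|\partial V|\sum_{k\ge1}C^ke^{-0.6\tau k}\Big),
$$

which gives (6). ∎

*Proof of Theorem 1(a).* Let $\mu$ be a translation-invariant Gibbs state and $\Lambda$ a square of $n\times n$ blocks. Since $Z(\Lambda)\ge1$, the marginal of $\mu$ on $\Lambda$ has density at most $e^{O(n)}e^{-\beta H_\Lambda}$. Here $O(n)$ may depend on $\beta$.

Fix a finite set $U$ and call it *bad* if none of its blocks is correct in $U$. By Lemma 3 and (6), the probability that $\Lambda$ contains $k$ disjoint bad translates of $U$ is at most

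$$
e^{O(n)}\binom{n^2}{k}e^{-\tau k|U|/2}.
$$

For $k=\lceil n^2e^{2-\tau|U|/2}\rceil$ this is at most $e^{O(n)-k}$, which tends to zero. Each translate overlaps at most $|U|^2$ translates, so translation invariance gives

$$
\mu(U\text{ is bad})\le|U|^2e^{2-\tau|U|/2}.
$$

If a given block lies in a cluster of at least $k$ blocks, it lies in a connected bad set of size between $k$ and $2k$. To see this, take a connected subset of size $k$ and add at most one partner across a bad link for each block. The event therefore has probability at most $e^{-\tau k/3}$.

Almost surely, then, all clusters are finite and every block lies in finitely many hulls. A given block lies in some hull with probability at most $e^{-\tau/4}$. As before, the blocks outside the hulls share a label $e$. On each of them, the mean of $|S_x-e|^2$ is at most $4\eta^2+4\alpha$.

For ergodic $\mu$, the ergodic theorem and Fatou's lemma now give

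$$
\min_{e\in\mathcal M}\langle|S_0-e|^2\rangle\le4\eta^2+4\alpha+4e^{-\tau/4}.
$$

Since $\eta$ and $\alpha$ may be chosen arbitrarily small, this proves the first assertion. It implies $\langle|S_x-S_y|^2\rangle\le4\delta$, and the second assertion follows by ergodic decomposition. ∎

*Proof of Theorem 1(b).* Some spin wave with a commensurate wave vector has negative energy. A small periodic modulation of a uniform planar state therefore has negative energy per site. By the variational principle, the energy per site of translation-invariant Gibbs states is below some $-c<0$ at all low temperatures.

Let $m$ be the planar part of $\langle S_0\rangle$. Since $M(0)=0$, the energy is unchanged when $S$ is replaced by $S-m$. It is thus at least $-C\langle|S_0-m|^2\rangle=-C(1-|m|^2)$, which bounds $|m|$ away from one. ∎

### B. The spin waves lift the degeneracy

**Theorem 2.** *For every $1\le R<\infty$, the values of $D/J\in(0,1/\kappa_R)$ for which $F$ is constant have no accumulation point in $[0,1/\kappa_R)$.*

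*Proof.* Otherwise, analyticity in $D/J$ makes $F$ constant for all small $D$. Expanding (3), all moments of the bounded function $g_\theta$ are then independent of $\theta$. So is its distribution over the Brillouin zone. We show that this is impossible.

As $q\to0$ along $u_\chi$, the square symmetry gives

$$
g_\theta(q)\to\bar g_\theta(\chi)=-\frac{\sigma_1}8-\frac3{16}\big[\sigma_1\cos2(\theta-\chi)+\tilde\sigma_1\cos2(\theta+\chi)\big].\tag{9}
$$

The same symmetry, with $1-\cos a\cos b\le(1-\cos a)+(1-\cos b)$ and $1-\cos na\le n^2(1-\cos a)$, gives

$$
G_z(q)\le\sigma_1\varepsilon/4 .\tag{10}
$$

*Case $\tilde\sigma_1>\sigma_1/5$.* We have $-u_{\pi/4}\cdot\Pi u_{\pi/4}\le|r|^{-3}+2r_1r_2|r|^{-5}$ and $|\sin r_1q_1\sin r_2q_2|\le|r_1r_2|\varepsilon/2$. Together with (10), these give

$$
-g_{\pi/4}\le\frac{\sigma_1}4+{\sum}'\frac{r_1^2r_2^2}{|r|^5}=\frac{6\sigma_1-2\tilde\sigma_1}{16}<\frac{5\sigma_1+3\tilde\sigma_1}{16}=-\bar g_0(0).
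$$

The distributions of $g_0$ and $g_{\pi/4}$ thus have different lower endpoints.

*Case $\tilde\sigma_1\le\sigma_1/5$.* We first establish two sign conditions. On a row $r_2=n\ne0$,

$$
\Pi_{11}=-\partial_{r_1}^2(r_1^2+n^2)^{-1/2}
$$

is positive for $|r_1|<|n|/\sqrt2$ and negative beyond. By Poisson summation, its full row sum is $\sum_{k\in2\pi\mathbb Z\setminus\{0\}}2k^2K_0(|kn|)>0$, with $K_0$ the modified Bessel function. Every symmetric partial sum is therefore positive. Hence $g_0(0,q_2)>0$ for $q_2\neq0$, and $16\bar g_0(\pi/2)=\sigma_1+3\tilde\sigma_1>0$.

At $q_1=\pi$, the row $r_2=0$ contributes at most $-8$ to $G_{11}$. The positive part of $\Pi_{11}$ sums to at most $1$ on each row $|n|=1$. On the other rows, comparison with an integral bounds it by $|n|^{-3}+0.77n^{-2}$. The total is below $3.4$, so $G_{11}(\pi,q_2)\le-8+6.8$ and $g_0(\pi,q_2)\le-0.15$.

In the present case $|\tilde\sigma_1|<\sigma_1/3$. By (9), for every $\theta$, the only critical values of $\bar g_\theta$ are a positive maximum and a minimum below $-\sigma_1/8\le-1/2$.

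Consider loops in the Brillouin torus that avoid $q=0$ and wind once in the $q_2$ direction only. Let $\zeta(\theta)$ be the infimum over such loops of the maximum of $g_\theta$ on the loop. The function $\zeta$ is continuous. The line $q_1=\pi$ shows that $\zeta(0)\le-0.15$. Every loop crosses the line $q_2=0$, where $g_{\pi/2}>0$, so $\zeta(\pi/2)\ge0$. Each $y\in(-0.15,0)$ thus equals $\zeta(\theta)$ for some $\theta$.

Use polar coordinates to replace $q=0$ by a circle. Then $g_\theta$ is smooth on a compact surface, and $y$ is a regular value on its boundary circle. Suppose all critical points at level $y$ were nondegenerate extrema. A loop can be moved off an isolated maximum, and a noncontractible loop cannot be confined near a minimum. A downhill flow tangent to the boundary would then push a nearly optimal loop below level $y$, contradicting $\zeta(\theta)=y$.

There is therefore a saddle or a degenerate critical point at level $y$. The area of $\{|g_\theta-y|\le s\}$ is at least $cs\ln(1/s)$ near a saddle and at least $cs^{5/6}$ near a degenerate point. The common distribution function thus has no finite derivative anywhere in $(-0.15,0)$. This is impossible for a monotone function. ∎

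In particular, no sufficiently small $D$ is exceptional. For $R<\sqrt2$ there are no exceptions at all. In that case $g_\theta=-\frac12-\frac32\cos2\theta\,(\varepsilon_1-\varepsilon_2)/\varepsilon$, and symmetrizing (3) in $q_1,q_2$ shows that $\mathcal M$ consists of the four lattice directions.

### C. Dependence on the cut-off

**Theorem 3.** *We have $\sigma_1/16\le\kappa_R\le\sigma_1/4$, and $\kappa_R/R\to\pi/8$ as $R\to\infty$. For $R=5$, condition (2) holds whenever $A\le J$ and $0.2J\le D\le0.3J$. For $D=0.3J$ and $R\ge12$ we have $D\kappa_R>J$.*

*Proof.* The upper bound follows from $\Pi\le|r|^{-3}\mathbb 1$ and (10). The lower bound follows by averaging (9) over $\theta$ with $\chi=\theta+\pi/2$. Comparing each term of $\sigma_1$ with an integral over its unit square gives

$$
\sigma_1\ge2\pi\big[R-\sqrt2-2^{-1/2}\ln(R/\sqrt2)\big].
$$

This yields $\liminf\kappa_R/R\ge\pi/8$. It also gives $\sigma_1>56$ for $R\ge12$, which proves the last assertion.

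For the matching upper bound, note that $\|G(q)\|\le C|q|$ uniformly in $R$. Thus $g_\theta\le CR/K$ for $|q|\ge K/R$. For $q=k/R$ with $|k|\le K$, the matrix $G/(R\varepsilon)$ converges uniformly to

$$
|k|^{-2}\int_{|r|\le1}\Pi(r)(1-\cos k\cdot r)\,d^2r .
$$

Its transverse eigenvalue is $\pi|k|^{-2}[1-2J_1(|k|)/|k|]\in[0,\pi/8]$, with $J_1$ the Bessel function. The other eigenvalue is negative, because the trace is. Taking $K$ large proves the limit.

For $R=5$ we use the finite sums of Table I.

| $R$ | $\sigma_1$ | $\sigma_3$ | $\tilde\sigma_1$ | $\tilde\sigma_3$ | $\sigma_{-1}$ | $\tilde\sigma_{-1}$ |
|---|---|---|---|---|---|---|
| $\sqrt2$ | 6.828 | 5.414 | | 2.586 | | |
| $\sqrt{13}$ | 19.902 | 7.378 | | | | |
| $5$ | 27.974 | 7.793 | 1.323 | 2.834 | 274.7 | −17.55 |

*Table I. Lattice sums used for the cut-off $R=5$.*

*Small $q$.* If $\varepsilon\le0.61$, then $\varepsilon\ge0.946|q|^2$ and $|q|^2\le0.65$. Write $q=|q|u_\chi$. Use $0\le x^2/2-1+\cos x\le x^4/24$ and $-u_\theta\cdot\Pi u_\theta\le2\cos^2(\phi-\theta)/|r|^3$ to get

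$$
\frac{u_\theta\cdot Gu_\theta}{|q|^2}\le\bar g_\theta(\chi)+\frac{|q|^2}{192}\Big[\sigma_{-1}\big(3+2\cos2(\theta-\chi)\big)+3|\tilde\sigma_{-1}|\Big].
$$

After bounding the $\tilde\sigma_1$ term of (9) by its modulus, the right side is largest at $\cos2(\theta-\chi)=-1$. There it is at most $2.00+1.71|q|^2<3.12$. Hence $g_\theta\le3.3$.

*Larger $q$.* Put $s=1-\cos q_1\cos q_2\ge\max(0,\varepsilon/2-\varepsilon^2/16)$. The shells $|r|\le\sqrt2$ contribute a matrix whose largest eigenvalue is

$$
-\frac\varepsilon2-\frac s{\sqrt2}+\Big[\frac94(\varepsilon_1-\varepsilon_2)^2+\frac92\sin^2q_1\sin^2q_2\Big]^{1/2}\le\varepsilon-\frac s{\sqrt2}.
$$

On the other shells, use $1-3\cos^2x\le\sin^6x$ and $1-\cos q\cdot r\le2$. They contribute at most

$$
2\big[\tfrac5{16}(2.379)+\tfrac3{16}(0.249)\big]<1.581 .
$$

For $\varepsilon\ge0.7$ this gives $g_\theta\le1+1.581/0.7<3.3$. For $0.61\le\varepsilon\le0.7$ it gives $g_\theta\le0.68+1.581/0.61<3.3$. Thus $\kappa_5\le3.3$, and $D\kappa_5<J$ for $D\le0.3J$.

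*The vertical branch.* Apply (10) to the shells $|r|\le\rho$, and $1-\cos q\cdot r\le2$ to the rest. For $D=0.3J$, the choice $\rho=\sqrt2$ gives $M_z\ge2.07J-2A$. For $D=0.2J$, the choice $\rho=\sqrt{13}$ gives $M_z\ge2.17J-2A$. Since $M_z$ is affine in $D$, it is positive on the whole interval. ∎

By (10) and Theorem 3, condition (2) holds for any $R$ when $D\sigma_1<4J$ and $4A<3D\sigma_3$. Combining the three theorems also covers the cut-off used in Ref. [6].

**Corollary.** *Let $R=5$ and $A\le J$. For all but finitely many $D\in[0.2J,0.3J]$, the model has planar ferromagnetic long-range order at all sufficiently low temperatures.*

## IV. Conclusions

We have proved that the AHd model orders in the plane with a dipolar interaction of finite range. If $\Pi(r)$ is replaced by its angular average, the model becomes rotation invariant and the Mermin–Wagner theorem forbids this order. The order is therefore due to the anisotropy of the interaction, as proposed in Refs. [7,8]. In the stable region, and outside the exceptional couplings of Theorem 2, the low-temperature phase cannot be of the BKT type.

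A cut-off does cause an artifact, and it appears at large radii. For every $D>0$, a sufficiently large sharp cut-off removes the uniform planar ground state. The threshold is asymptotically $8J/(\pi D)$ for small $D/J$. The counting convention matters when comparing with simulations. If the dipolar sum runs over ordered pairs, $D$ must be doubled, and a nominal $D=0.3J$ is already unstable at $R=5$ because $0.6\,\sigma_1/16>1$.

Several questions remain open here. The proof uses the finite range and gives no explicit value of $T_0$. It does not determine the critical exponents or exclude an intermediate phase above $T_0$. Theorem 2 also does not identify the exceptional couplings, if there are any. Excluding a prescribed value such as $D=0.3J$ requires checking that the integral (3) differs at two angles.
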